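# An Explicit Horizon-Independent Regret Bound for Optimistic Hedge in General-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

How small a step size keeps the self-play regret of Optimistic Hedge bounded? Ha (2026b) proved that some step size does, by a Noetherianity argument that bounds neither the step size nor the regret. Dagan et al. (2026) gave an explicit bound for two players, and a lower bound of $2^{\Omega(nd)}$ for $n\ge3$ players with $d$ actions each. We give the first explicit horizon-independent upper bound for every number of players. In a game with $N$ actions in total, every constant step size $\eta\le\exp(-\exp(CN))$ gives player $i$ regret at most $(\log d_i)/\eta+\eta$ at all horizons, where $C$ is universal. The best horizon-independent guarantee for three or more players thus lies between $2^{\Omega(nd)}$ and $2^{2^{O(nd)}}$. We replace Noetherianity by an induction on dimension, which passes holomorphic discs through the trajectory and relies on Khovanskii's bound for exponential equations. Whether a single exponential suffices remains open.

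## 1 Introduction

When every player of a finite game has small external regret, their time-averaged play is close to a coarse correlated equilibrium (CCE). Against arbitrary losses, regret must grow like $\sqrt T$. In self-play, losses change slowly, and optimistic algorithms do much better by predicting them (Rakhlin and Sridharan, 2013; Syrgkanis et al., 2015).

For Optimistic Hedge, the dependence on the horizon fell from polylogarithmic (Daskalakis et al., 2021) to logarithmic (Ha, 2026a), and then disappeared (Ha, 2026b). The last result asserts that a threshold $\eta_\star$ and a constant $C_\star$ exist, without estimating either. Dagan et al. (2026) then showed that $1/\eta_\star$ is at least exponential in the total number of actions once there are three players. To our knowledge, no upper bound on it, of any growth rate, has been available in that case. This leaves the following question:

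*Does Optimistic Hedge have an explicit horizon-independent regret bound for every number of players?*

**Contributions.** We show that it does.

1. **An effective local difference estimate.** Consider a map that is close to a projection and is defined by polynomials and exponentials. We show that a polynomial cannot oscillate quickly along a bounded orbit of this map, however small its amplitude, up to a summable error. The constants are explicit in the dimension and uniform in all coefficients.
2. **An explicit regret bound.** The theorem of Ha (2026b) holds with $\eta_\star=\exp(-\exp(CN))$ and $C_\star=1$, where $N=\sum_id_i$.

Section 2 discusses earlier results. Sections 3 and 4 give the setting and the theorem. Section 5 outlines the argument, and the appendices contain the proofs.

## 2 Related work

**Individual regret in self-play.** Table 1 lists the relevant guarantees. Modified algorithms achieve far smaller constants than Optimistic Hedge with a constant step size can. Our subject is the unmodified algorithm.

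| Reference | Algorithm | Players | Regret |
|---|---|---|---|
| Liu et al. (2026) | ECHO-OFTRL | any | $O(n^{21}\log^4d)$ |
| Abbadi et al. (2026) | HOOD | any | $O(n^3\log^2d)$ |
| Soleymani and Piliouras (2026) | MORM | any | $O(\sqrt n\log d)$ |
| Ha and Luo (2026) | CAOH (adaptive steps) | any | $O(\sqrt n\log d)$ |
| Daskalakis et al. (2021) | Optimistic Hedge | any | $O(n\log d\log^4T)$ |
| Ha (2026a) | Optimistic Hedge | any | $O(\sqrt n\log d\log T)$ |
| Ha (2026b) | Optimistic Hedge | any | $O_{n,d}(1)$, not explicit |
| Dagan et al. (2026) | Optimistic Hedge | $2$ | $O(d\log d)$ |
| Dagan et al. (2026) | Optimistic Hedge | $\ge3$ | at least $2^{\Omega(nd)}$ |
| This work | Optimistic Hedge | any | $2^{2^{O(nd)}}$ |

*Table 1: Individual external regret with $n$ players and $d$ actions per player.*

**Effective finiteness.** Our induction is inspired by the Rolle-type arguments of Khovanskii (1991) and by the multiplicity estimates of Gabrielov (1999). Novikov and Yakovenko (1999) made Noetherianity effective for polynomial vector fields. Their theorem does not apply here, because our update is discrete, transcendental, and need not be invertible. The volume argument in Lemma B.4 follows the construction of Weierstrass polydiscs by Binyamini and Novikov (2017) and Binyamini (2022). Bounding growth through the variation of the argument, as in Lemma B.2, is classical; see Khovanskii and Yakovenko (1996).

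**Closest prior work.** From Ha (2026a,b) we take the reduction to pairwise loss gaps. From Ha (2026b) we also take the view of the algorithm as an analytic map that is idempotent at $\eta=0$, and the shifted differences in Lemma B.6. Local approximation by polynomials, followed by a Markov-type inequality, is the framework of Dagan et al. (2026). For three or more players their approximation error is absolute, so it accumulates with the horizon. Ours is proportional to the loss gap itself, plus a summable term.

## 3 Preliminaries

**Notation.** Player $i\in[n]$ has $d_i$ actions, and $N:=\sum_id_i$. For a distribution $x$, let $\operatorname{Var}_x(v):=\sum_ax_a(v_a-\langle x,v\rangle)^2$. The letter $C$ denotes universal constants, which may differ between occurrences.

In $\mathbb C^q$, we write $B(z,r)$ for a closed Euclidean ball and $B_r$ for the open ball of radius $r$ about the origin. We set $\|h\|_{z,r}:=\sup_{B(z,r)}|h|$. The disc of radius $r$ about $0\in\mathbb C$ is $\mathbb D(r)$.

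**Losses and regret.** Losses lie in $[0,1]$. For a mixed profile $x$, let $\ell_{i,a}(x)$ be the expected loss of action $a$ of player $i$. This is a polynomial of degree at most $n-1$ in $x$. In round $t$, player $i$ observes $\ell_i^t:=\ell_i(x^t)$. Its regret is
$$\operatorname{Reg}_i(T):=\sum_{t=1}^T\langle x_i^t,\ell_i^t\rangle-\min_a\sum_{t=1}^T\ell^t_{i,a}.$$
The CCE gap of a joint distribution is the largest gain that a player obtains by switching to a fixed action. For $\widehat\mu_T:=T^{-1}\sum_{t\le T}\bigotimes_jx_j^t$, it equals $\max_i\operatorname{Reg}_i(T)/T$.

**Optimistic Hedge.** Each player starts from the uniform distribution, sets $\ell_i^0=0$, and updates
$$x^{t+1}_{i,a}\propto x^t_{i,a}\exp\{-\eta(2\ell^t_{i,a}-\ell^{t-1}_{i,a})\}.$$

## 4 Main Result

**Theorem 4.1 (Explicit horizon-independent regret).** *There is a universal constant $C$ with the following property. In every finite game with $N$ actions in total, if all players run Optimistic Hedge with step size*
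$$0<\eta\le\eta_\star:=\exp(-\exp(CN)),$$
*then for every player $i$ and every $T\ge1$,*
$$\operatorname{Reg}_i(T)\le\frac{\log d_i}{\eta}+\eta .$$

Taking $\eta=\eta_\star$ gives an equilibrium guarantee.

**Corollary 4.2 (CCE convergence).** *With $\eta=\eta_\star$, every player has regret at most $2^{2^{O(N)}}$ at every horizon, and $\widehat\mu_T$ has CCE gap at most $2^{2^{O(N)}}/T$.*

**Remark 4.1 (The remaining gap).** Let $n\ge3$ and let $d$ be sufficiently large. Dagan et al. (2026) show that every step size below a universal constant incurs regret $2^{\Omega(nd)}$ in some game. Corollary 4.2 is one exponential above this. We expect a single exponential to be the truth, but we do not prove it.

## 5 Proof Overview

### 5.1 Reduction to a Local Difference Estimate

We start from the variance form of the optimistic regret bound.

**Lemma 5.1 (Daskalakis et al., 2021, Lemma 4.1; in this form, Ha, 2026a, Lemma 5.1).** *For $\eta$ below a universal constant,*
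$$\operatorname{Reg}_i(T)\le\frac{\log d_i}\eta+\frac{2\eta}3\sum_{t=1}^T\operatorname{Var}_{x_i^t}(\ell_i^t-\ell_i^{t-1})-\frac\eta3\sum_{t=1}^T\operatorname{Var}_{x_i^t}(\ell_i^{t-1}).$$

We have $\operatorname{Var}_x(v)=\sum_{a<b}x_ax_b(v_a-v_b)^2$, and the weights $x_ax_b$ change slowly. It therefore suffices to show that each loss gap $\ell^t_{i,a}-\ell^t_{i,b}$ changes slowly relative to its own size. We prove this for a general class of maps.

**Definition 5.2 (Basic sets).** A set is *basic of size $c$* if it is a coordinate projection of a set defined by at most $c$ conditions in at most $c$ real variables. Each condition has one of two forms:

- a polynomial equation or strict inequality of degree at most $c$, with arbitrary real coefficients;
- a relation $v=e^u$ with $|\operatorname{Im}u|<1$, where $u,v\in\mathbb C=\mathbb R^2$.

**Theorem 5.3 (Local difference estimate).** *For every $c_0$ there is $C$ such that, for each $q\ge2$, there are integers $q^{100q}\le R\le R_*\le\exp(\exp(Cq))$ with the following property.*

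*Let $\Pi$ be an orthogonal projection of $\mathbb C^q$. Let $G:B_{R_*}\to\mathbb C^q$ be holomorphic, with a basic graph of size $c_0q$, and suppose that on $B_{R_*}$*
$$|G(z)-\Pi z|\le R_*^{-2},\qquad\|DG(z)-\Pi\|\le R_*^{-2}.\tag{1}$$
*Let $z^{t+1}=G(z^t)$, $t\ge1$, be an orbit in $B(0,1)$. Let $P$ be a polynomial of degree at most $q$ with $|\nabla P|\le R_*$ on $B(0,2)$. Put $\varphi_t:=\min\{1,2^{q+3-t/R_*}\}$. Then for every $t\ge(q+3)R_*$,*
$$\sum_{s=1}^R|P(z^{t+s})-P(z^{t+s-1})|^2\le\frac1{100}\max_{0\le s\le R}|P(z^{t+s})|^2+\frac{\varphi_t^2}{R_*^2}.$$

The last term is summable over time. Appendix A derives Theorem 4.1 from this estimate.

### 5.2 Reduction to Interpolating Discs

Suppose a large holomorphic disc $\gamma$ passes through many consecutive orbit points. Suppose also that $P$ is not much larger on $\gamma$ and its images $G^j\gamma$ than on the orbit. Then $P(z^t)$ is close to a low-degree polynomial in $t$, with a small *relative* error, and Markov's inequality gives Theorem 5.3 (Appendix D).

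The difficulty is that the orbit may be arbitrarily close to $\{P=0\}$. The disc must then stay comparably close to this set, including near its singularities.

### 5.3 Induction on Dimension

We construct such a disc near any analytic set $W$ of bounded complexity, by induction on $\dim W$ (Appendix C).

1. We consider several functions on $W$, including the distances between its sheets and the displacement of each sheet under $G$. Finitely many level sets of these functions form a lower-dimensional set $W'$. Along the disc for $W'$, the functions keep their orders of magnitude, except near a few complex times.
2. Far from those times, the orbit follows a single cluster of sheets of $W$. Projecting onto this cluster gives a disc for $W$.
3. We push the new disc forward by $G$. A suitable boundary circle avoids the exceptional times at every step and stays near $W$. The maximum principle controls the interior.
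4. We show that the distance from the orbit to $W$ cannot drop suddenly. This uses a second induction, on time. The floor $\varphi_t$ starts that induction and absorbs the initial transient.

Each level multiplies the size of the defining conditions by a constant. Khovanskii's bound is exponential in a power of that size, which leads to a double exponential.

## 6 Discussion

**Comparison with Ha (2026b).** That proof finds an exact relation valid at every state, whose order and coefficients are not controlled. We use only upper bounds on numbers of connected components, which do not depend on coefficients. We also work along one orbit and use its history, so no identity at transient states is needed.

**Limitations.** The step size in Theorem 4.1 is far too small for practical use. For two players, the bound of Dagan et al. (2026) is much stronger. A single-exponential bound would need a new idea: comparing pairs of sheets doubles the number of variables at each level, and our other parameters also grow polynomially at each level.

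## 7 Conclusion

Optimistic Hedge with an explicit constant step size has regret $2^{2^{O(N)}}$ in every finite general-sum game, at every horizon. This makes the theorem of Ha (2026b) effective for any number of players. Closing the gap to the exponential lower bound is the main open problem.

## A Proof of the main result

**The state map.** Let $q=2N$ and $v^t:=\ell^t-\ell^{t-1}$. With $u:=\ell(x)+v$, the state $(x^t,v^t)$ evolves by
$$x^+_{i,a}=\frac{x_{i,a}e^{-\eta u_{i,a}}}{1+\sum_bx_{i,b}(e^{-\eta u_{i,b}}-1)},\qquad v^+=\ell(x^+)-\ell(x).$$
Let $G$ be this map in the coordinates $z=(x,v)/\sqrt q$, and let $\Pi(x,v)=(x,0)$. The orbit lies in $B(0,1)$.

On the complex ball $B_{3R_*}$, the polynomials $\ell_{i,a}$ and their gradients are bounded by $R_*^{Cq}$. If $\eta\le R_*^{-C'q}$ for a large universal $C'$, then $|G(z)-\Pi z|\le R_*^{-2}$ on $B_{2R_*}$. Cauchy's estimate then gives (1). Also $|\eta u_{i,a}|<1$, so the graph of $G$ is basic of size $c_0q$ for a universal $c_0$. The condition on $\eta$ follows from $\eta\le\exp(-\exp(CN))$ for a large $C$.

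**Summing over blocks.** Fix a player $i$ and actions $a<b$. Theorem 5.3 applies to $P=\ell_{i,a}-\ell_{i,b}$. Write $f^t:=\ell^t_{i,a}-\ell^t_{i,b}$, $\omega^t:=x^t_{i,a}x^t_{i,b}$, and $t_j:=(q+3)R_*+jR$ for $j\ge0$.

The weight $\omega^t$ changes by a factor of at most $e^{6\eta}$ per round, hence by at most $2$ over $R+1$ rounds. Therefore
$$\sum_{t=t_j+1}^{t_j+R}\omega^t(f^t-f^{t-1})^2\le\frac1{50}\sum_{t=t_j+1}^{t_j+R+1}\omega^t(f^{t-1})^2+\frac{2\omega^{t_j}\varphi_{t_j}^2}{R_*^2}.$$
Sum over $a<b$ and over all $j$ with $t_j+R+1\le T$. Each round occurs at most twice on the right, and the error terms total at most $2/R_*$.

At most $(q+5)R_*$ rounds are missing on the left. The first round contributes at most $1/4$. Each other missing round contributes at most $|v^t|^2\le qR_*^{-4}$, by (1). Hence
$$\sum_{t=1}^T\operatorname{Var}_{x_i^t}(\ell_i^t-\ell_i^{t-1})\le\frac1{25}\sum_{t=1}^T\operatorname{Var}_{x_i^t}(\ell_i^{t-1})+1 .$$
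Lemma 5.1 now gives Theorem 4.1. ∎

## B Preliminary lemmas

### B.1 Counting and growth

**Theorem B.1 (Khovanskii, 1991; see Gabrielov and Vorobjov, 2004, Section 3).** *A basic set of size $c\ge2$ has at most $2^{c^C}$ connected components.*

This is the component bound for Pfaffian sets, applied to the real exponential and to sine and cosine on $(-1,1)$. Projection does not increase the number of components.

A bounded number of products, intersections and projections multiplies the size by a constant. Every basic set below has size at most $C^q$. We write $K=\exp(\exp(Cq))$ for a common bound on their numbers of components.

A *multifunction* assigns to each point an unordered tuple $(f_1,\dots,f_m)$ whose symmetric polynomials are holomorphic. Its entries, called *branches*, can be ordered continuously along any path. Its graph is the set of pairs $(z,f_j(z))$.

A holomorphic function has *index at most $\Delta$* if, on every affine disc whose double lies in the domain, it equals $Qe^g$ with $Q$ a polynomial of degree at most $\Delta$ and $|g|\le\Delta$. We allow $Q=0$. Indices add under products.

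**Lemma B.2.** *If a multifunction with $m$ branches has a basic graph, then $h=\prod_jf_j$ has index at most $CmK$.*

*Proof.* Scale the disc to $\mathbb D(1)$, and assume $h\not\equiv0$ there. Choose a circle of radius in $(3/2,2)$ on which $h$ has no zero.

For all but countably many angles, no branch has that argument along a whole arc. For such an angle, the points of the graph over the circle with that argument are isolated components of a basic set, so there are at most $K$ of them. Integrating over the angle shows that each $\arg f_j$ has total variation at most $2\pi K$. Thus $\arg h$ has variation at most $2\pi mK$.

Inside the circle, write $h=\beta e^g$ with $\beta$ a Blaschke product. Its degree is at most $mK$, so $\operatorname{Im}g$ varies by at most $4\pi mK$ on the circle. The Borel–Carathéodory inequality gives $|g-g(0)|\le CmK$ on $\mathbb D(1)$. Absorb the denominators of $\beta$ into $e^g$, and absorb $e^{g(0)}$ into the polynomial. ∎

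**Lemma B.3.** *Let $h$ have index at most $\Delta\ge1$ on a domain in $\mathbb C^m$ containing $B(z,10r)$.*

1. *For $0<r'\le r$, we have $\|h\|_{z,r}\le e^{2\Delta}(r/r')^\Delta\|h\|_{z,r'}$.*
2. *If $h$ has no zero in $B(z,r)$, then $\|h\|_{z,r}\le e^{3\Delta}|h(z)|$.*
3. *If $U$ is a $1/(200\Delta)$-net of the unit sphere, then $\|h\|_{z,r}\le2\max_{u\in U}|h(z+ru)|$.*
4. *For $0<\kappa<1$, we have $|h|\ge(\kappa/Cm)^{C\Delta}\|h\|_{z,r}$ outside a fraction $\kappa$ of $B(z,r)$.*

*Proof.* Items 1 and 2 follow from the corresponding polynomial inequalities on lines through $z$.

For item 3, the function $\log\|h\|_{z,r}$ is convex in $\log r$. Item 1 thus gives $\|h\|_{z,r(1+1/\Delta)}\le e^4\|h\|_{z,r}$. By Cauchy's estimate, $|\nabla h|\le e^4\Delta\|h\|_{z,r}/r$ on $B(z,r)$.

For item 4, apply Remez's inequality on each segment from a maximum point to the boundary. The bound fails on at most a fraction $\kappa/2m$ of the segment. Now integrate in polar coordinates. ∎

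### B.2 Boxes and feet

**Lemma B.4.** *Let $e<q$, and let $W$ be a union of $M$ basic sets, each an analytic subset of $B_r$ of pure dimension $e$. Let $0<\kappa<1$ and $\theta=\kappa/(C^qMK)$. Choose a uniformly random orthogonal splitting $w=(w',w'')\in E'\oplus E''$ with $\dim E'=e$. With probability at least $1-\kappa$, there is $r_1\in[r/4,r/2]$ such that $W$ misses*
$$\{|w'|\le\theta r,\ \ \big||w''|-r_1\big|\le\theta r\}.$$

*Proof.* We use two standard facts (Chirka, 1989). By Wirtinger's formula, the volume of an analytic set is the sum of the volumes of its coordinate projections, counted with multiplicity. By Lelong's inequality, its volume in a ball centered on it is at least that of an $e$-dimensional ball of the same radius.

Almost every fiber of a coordinate projection of $W$ is finite, and so has at most $MK$ points. The two facts then give a $2\theta r$-net of $W\cap B_{0.9r}$ with at most $2^qMK\theta^{-2e}$ points.

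Choose $r_1$ uniformly. A given net point is within $2\theta r$ of the displayed set with probability at most $C^q\theta^{2e+1}$. A union bound finishes the proof. ∎

We call such a choice a *box* for $W$. Let $z\in B_{\theta r/4}$, and let $\Theta:E''\to E'$ be linear with Hilbert–Schmidt norm less than $\theta/4$. The *feet* of $(z,\Theta)$ are the points $w\in W$ with
$$|w''|<r_1,\qquad w'-z'=\Theta(w''-z'').$$

Feet cannot approach $|w''|=r_1$. For each of the $M$ sets, they therefore form a finite analytic cover of the $(z,\Theta)$-domain (Chirka, 1989). Counted with multiplicity, they are a multifunction with at most $K$ branches and a basic graph. We concatenate these $M$ tuples.

For fixed $\Theta$, the feet depend only on the affine plane through $z$. Every point of $W\cap B_{\theta r/4}$ is one of its own feet. We will also use the following observation, for $S\ge1$ large enough that the perturbed slopes are admissible:

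> **(Tilt)** If $w$ is a foot of $(\tilde z,\Theta_0)$ and $|w-z|\ge10S|\tilde z-z|$, then $w$ is a foot of $(z,\Theta)$ for some $\Theta$ within $1/S$ of $\Theta_0$.

Indeed, the equation for $(z,\Theta_0)$ fails by at most $2|\tilde z-z|$, while $|w''-z''|\ge2S|\tilde z-z|$. A rank-one change of $\Theta_0$ corrects it.

### B.3 Sizes of roots

**Lemma B.5.** *Let $\mathcal Q$ be a nonempty bounded family of monic polynomials of degree $m$. Put $\mathsf E(\mu):=\sup_{Q\in\mathcal Q}|Q(\mu)|$, and let $\varphi>0$. There are radii $\varphi=b_0<\dots<b_l$, with $l\le m$, that have the following property.*

*Choose any $m+1$ equally spaced* test values *on each circle of radius $b_j$ or $\sqrt{b_jb_{j+1}}$. Suppose a monic $Q$ of degree $m$ satisfies $\mathsf E/S\le|Q|\le S\mathsf E$ at all test values. Put $S'=4(m+1)^2S^2$. Then every root of $Q$ has modulus at most $S'\varphi$, or within a factor $S'$ of some $b_j$.*

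*Proof.* Let $a_i$ be the supremum of the modulus of the $i$th coefficient over $\mathcal Q$, and let $a(r):=\max_ia_ir^i$. Take $b_1,\dots,b_l$ to be the radii above $\varphi$ at which the maximizing exponent changes.

By the discrete Fourier transform, the maximum of $\mathsf E$ over the test values of radius $r$ lies in $[a(r),(m+1)a(r)]$. Likewise, the coefficients $Q_i$ of $Q$ satisfy $|Q_i|b_j^i\le(m+1)Sa(b_j)$.

On $[b_j,b_{j+1}]$, write $a(r)=a_\nu r^\nu$. For $r\in[S'b_j,b_{j+1}/S']$,
$$\sum_{i\ne\nu}|Q_i|r^i\le(m+1)^2Sa(r)\max\{b_j/r,\ r/b_{j+1}\}\le\frac{a(r)}{4S}.$$
If this interval is nonempty, the lower bound at radius $\sqrt{b_jb_{j+1}}$ gives $|Q_\nu|\ge3a_\nu/(4S)$. The $\nu$th term then dominates throughout the interval, so $Q$ has no root there. For $r\ge S'b_l$, the leading term dominates in the same way. ∎

### B.4 Interpolating discs

**Lemma B.6.** *Let $\Phi$ be holomorphic on $\mathbb D(L)\times B(0,1)$, with $|\Phi(\zeta,\xi)-\Pi\xi|\le1/L$. Let $k\le L/100$, $|\xi^0|\le1/10$, and $\xi^{s+1}=\Phi(s,\xi^s)$. Then the polynomial $\xi(\cdot)$ of degree less than $k$ with $\xi(s)=\xi^{k+s}$ for $0\le s<k$ is bounded by $2$ on $\mathbb D(L/100)$.*

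*Proof.* Use the coordinates $(\zeta/L,\xi)$, with norm $\max\{|\zeta|/L,|\xi|\}$. The map $g(\zeta,\xi)=(\zeta+1,\Phi(\zeta,\xi))$ is within $1/L$ of a projection of norm one. It therefore increases norms by at most $1/L$, and $|g\circ g-g|\le3/L$.

Let $\mathcal Dh:=h\circ g\circ g-h\circ g$. By Cauchy's estimate, the supremum of $|\mathcal Dh|$ on the ball of radius $r$ is at most $3/(L\kappa)$ times the supremum of $|h|$ on the ball of radius $r+2/L+\kappa$.

Apply this $j$ times, with $\kappa=1/(2j)$ and $h(\zeta,\xi)=\xi$, and evaluate at $(k-j,\xi^{k-j})$. The $j$th forward difference of $(\xi^s)$ at $s=k$ is thus at most $(6j/L)^j$. The $j$th term of Newton's interpolation formula is then at most $(6e(|\zeta|+j)/L)^j\le2^{-j}$. ∎

**Lemma B.7.** *Let $F$ be holomorphic with $|F|\le1$ on the indicated disc, and let $R\le R_*$.*

1. *Suppose the disc is $\mathbb D(L)$, and $|F(s)|\le\kappa$ for $s=0,\dots,m-1$, where $m\le L/100$. Then $|F|\le(2L)^m\kappa+2^{1-m}$ on $\mathbb D(L/4)$.*
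2. *Suppose the disc is $\mathbb D(100R)$, and $|F|\ge e^{-a}$ somewhere in $\mathbb D(R)$, where $a\ge1$. Then there is a set of at most $Ca$ points such that $|F|\ge e^{-Ca\log R_*}$ at every point of $\mathbb D(2R)$ at distance at least $R_*^{-3}$ from that set.*
3. *Suppose $F=h\circ\gamma$, where $\gamma(s)=z^{t+s}$ for $0\le s<k$ and $10\log R_*\le k\le R$. Suppose $|h\circ G^j\circ\gamma|\le1$ on $\mathbb D(100R)$ for $0\le j\le R$. Then $|h(G^j\gamma(\zeta))-F(\zeta+j)|\le2^{-k}$ for $|\zeta|\le R$ and $0\le j\le R$.*

*Proof.* Item 1 is Lagrange interpolation with Hermite's remainder formula.

For item 2, Jensen's formula gives at most $Ca$ zeros in $\mathbb D(20R)$. Divide by their Blaschke product and apply Harnack's inequality. At the stated points, each Blaschke factor has modulus at least $R_*^{-C}$.

For item 3, the function $h(G^{j+1}\gamma(\zeta))-h(G^j\gamma(\zeta+1))$ vanishes at $0,\dots,k-2$. By the maximum principle, it is at most $2\cdot32^{1-k}$ on $\mathbb D(2R)$. Now telescope. ∎

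## C Induction on dimension

### C.1 The inductive statement

Assume the hypotheses of Theorem 5.3. Start from $c_{q-1}=Cq$ and from integers $\Delta_{q-1}=M_{q-1}\ge K$ of size $\exp(\exp(Cq))$. For $e=q-1,\dots,0$, set
$$c_{e-1}=Cc_e,\qquad\Delta_{e-1}=\Delta_e^C,\qquad M_{e-1}=(M_e\Delta_e^q)^C.$$
Then, for $e=0,\dots,q-1$, set
$$\mathcal R_{-1}=1000(q+30),\quad\mathcal R_e=M_{e-1}\mathcal R_{e-1},\qquad p_{-1}=M_{-1}^2,\quad p_e=p_{e-1}^{C_1}.$$
The universal integer $C_1$ is fixed in Section C.6. Finally, for $-1\le e\le q-1$, put
$$Z=p_{q-1}^{10},\qquad k_e=Z^{q-e},\qquad R_e=Z^{2(q-e)+4},\qquad R_*=R_{-1}.$$
All these numbers are at most $\exp(\exp(Cq))$, and $\mathcal R_{q-1}\le R_*$. Choosing the constant in $\Delta_{q-1}$ after $C_1$ ensures $\log R_*\le p_{-1}$.

A *guide of level $e$* is a union of at most $M_e$ *pieces*. Each piece is a basic set of size $c_e$ and an analytic subset of $B_{\mathcal R_e}$ of pure dimension $e$. The empty set is a guide of every level, and it is the only guide of level $-1$.

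A *target of level $e$* is a holomorphic function $h\not\equiv0$ on $B_{\mathcal R_e}$, of index at most $\Delta_e$, whose zero set is basic of size $c_e$. For a guide $W$, put
$$D_W(t):=\min\big\{1,\max\{\varphi_t,\operatorname{dist}(z^t,W)\}\big\}.$$

**Proposition C.1.** *Let $-1\le e\le q-1$. Fix a guide $W$ and at most $M_e$ targets, all of level $e$, and a time $t_*\ge(e+2)R_*$. There are $\rho\in(0,1]$, a holomorphic map $\gamma$ on $\mathbb D(100R_e)$, and numbers $\mathcal N(h,r)$ with the following properties.*

- **(a)** *$\gamma(s)=z^{t_*+s}$ for $0\le s<k_e$. For $0\le j\le R_e$, the map $G^j\gamma$ takes values in $B_{30+e}$.*
- **(b)** *$e^{-p_e}\rho\le D_W(t)\le e^{p_e}\rho$ for all but $p_e$ integers $t\in[t_*,t_*+R_e]$.*
- **(c)** *For each target $h$ and each $r\in[\rho,1]$,*
$$\|h\|_{G^j\gamma(\zeta),r}\le e^{p_e}\mathcal N(h,r)\qquad(0\le j\le R_e,\ \zeta\in\mathbb D(100R_e)),$$
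*and $\|h\|_{z^t,r}\ge\mathcal N(h,r)$ for all but $p_e$ integers $t\in[t_*,t_*+R_e]$.*

For $e=-1$, take $\rho=1$. Lemma B.6 with $\Phi(\zeta,\xi)=G(10\xi)/10$ and $L=10^4R_*$ gives a disc in $B(0,20)$. By (1), its first $R_*$ images lie in $B(0,21)$. Lemma B.3(1) gives (c) with $\mathcal N(h,1)=\min_{|z|\le1}\|h\|_{z,1}$.

From now on let $e\ge0$. We assume the proposition at level $e-1$, and we assume (b) at level $e$ for all earlier starting times. For starting times below $(e+2)R_*$, (b) is trivial because $D_W=1$ on the whole window.

**Conventions.** Write $p=p_{e-1}$, $R=R_e$, $k=k_e$ and $D=D_W$. Let $\Lambda$ be a universal power of $p$, fixed in Section C.6. Put
$$t_0=t_*-\Lambda R,\qquad I=[t_0,t_0+R_{e-1}]\cap\mathbb Z,\qquad\varphi=\min_{t\in I}\varphi_t.$$
Then $\varphi\le\varphi_t\le2\varphi$ on $I$.

A *loss* is a number $\exp(p^C)$. We write $X\lesssim Y$ if $X\le SY$ for a loss $S$, and $X\approx Y$ if also $Y\lesssim X$. A product of $p^C$ losses is a loss, and $R_*\lesssim1$. No exponent $C$ below depends on $C_1$.

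A set is *sparse* if it is the union of $[0,S\varphi]$ and at most $p^C$ intervals $[r,Sr]$, for a loss $S$. A sparse set $\mathcal E$ has two properties.

- If a continuous function $y$ on an interval takes values in $\mathcal E$, then $\max\{\varphi,y\}$ is constant up to a loss.
- For every $r\ge\varphi$ and every loss $S$, there is $r'$ with $r\le r'\lesssim r$ and $[r',Sr']\cap\mathcal E=\varnothing$. The implied loss depends on $S$.

### C.2 A guide of lower dimension

Lemma B.3(1, 4) and Cauchy's estimate give the following principle for the slopes of a box.

> **(Generic)** Take at most $p^CR_*$ nonzero functions of $\Theta$, each of index at most $p^C$. There are $\Theta_0$ and a loss $S$ such that, within distance $1/S$ of $\Theta_0$, the modulus of each function is $\approx$ its supremum over $\|\Theta\|\le\theta/100$.

**Step 1: the distance product.** Choose a box for $W$. For each $t\in I$ and each coordinate $i$, apply Lemma B.5 to the family
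$$\prod_w\big(\mu-(w-z^t)_i\big),\qquad\|\Theta\|\le\theta/100,$$
where $w$ runs over the feet of $(z^t,\Theta)$. Rotate the test values so that none gives the zero function of $\Theta$.

By Lemma B.2 and (Generic), we get a slope $\Theta_1$ with the following property. For each $t\in I$, the distances $|w-z^t|$ lie in a sparse set, uniformly for $\Theta$ near $\Theta_1$. From now on, "feet" means feet for $\Theta_1$. Define
$$H(z):=\prod_{w\text{ foot of }z}|z-w|.$$

Let $\varphi\le r\le3$, and move $z$ from $z^t$ inside $B(z^t,r)$. By (Tilt), the distance from each foot to $z^t$ is either $\lesssim r$ or in the sparse set. So $\max\{r,|z-w|\}$ is constant up to a loss along each branch. It follows that, for $t\in I$,
$$\|H\|_{z^t,r}\approx\prod_{w\text{ foot of }z^t}\max\{r,|z^t-w|\}.\tag{2}$$
For the lower bound, take $z\in B(z^t,r)$ in the plane of $z^t$, at distance $\gtrsim r$ from all feet. Moving $z$ to a nearest point of $W$ also shows:
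$$\text{if }D(t)<1,\text{ then }z^t\text{ has a foot }w^t\text{ with }|z^t-w^t|\lesssim D(t).\tag{3}$$

Next define
$$H_\lambda(z):=\prod_w\sum_{i=1}^q\lambda^i(z-w)_i,$$
where $\lambda$ runs over the roots of unity of order $qM_eK+1$. Mahler measure is multiplicative, so $H\approx\max_\lambda|H_\lambda|$. Discard the $\lambda$ with $H_\lambda\equiv0$.

Each $H_\lambda$ vanishes on $W$ and has one factor for each piece. *We add these factors to the list of targets.* By Lemma B.2, they have index at most $\Delta_e^C$. By Lemma B.3(4), $\|H_\lambda\|_{z,r}$ is $\approx$ the product of the norms of its factors. Norm estimates for targets therefore pass to $H$, up to a loss.

**Step 2: roots of targets.** For each target $h$, choose a net $U$ as in Lemma B.3(3) such that each direction $u\in U$ gives a box for $\{h=0\}$ with $E''=\mathbb Cu$. Lemma B.4 with $\kappa=\Delta_e^{-Cq}$ allows this. We take the scale of these boxes to be a tenth of the radius of the domain.

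Let $\psi^u_j(z)$ be the zeros of $s\mapsto h(z+su)$ inside the box, with multiplicity. There are constants $a_u>0$ such that, for $z\in B_{\mathcal R_{e-1}}$ and $r\le3$,
$$\|h\|_{z,r}\approx\max_{u\in U}a_u\prod_j\max\{r,|\psi_j^u(z)|\}.\tag{4}$$
To see this, write $h=Qe^g$ on the line through $z$. The other roots of $Q$ are far from $\{|s|\le3\}$, and all roots are far from the boundary of the box. Hence $|h(z+su)|\approx|h(z'+r_1u)|\prod_j|s-\psi^u_j(z)|$ for $|s|\le3$. Lemma B.3(2) gives $|h(z'+r_1u)|\approx|h(r_1u)|=:a_u$. Lemma B.3(3) then gives (4).

**Step 3: the new guide.** Let $\mathcal F$ consist of the following multifunctions of $z$, taken piece by piece:

- the coordinates of $z-w$, for $w$ a foot of $z$;
- the coordinates of $Gz-w$, for $w$ a foot of $Gz$;
- the roots $\psi^u(z)$ of all targets.

Choose a second box for $W$, inside their common domain. For each piece and each $f\in\mathcal F$, put
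$$Q(\mu;z,\Theta):=\prod_w\prod_j(\mu-f_j(w)),$$
where $w$ runs over the feet of $(z,\Theta)$ in that piece, for the second box.

Apply Lemma B.5 to the family $Q(\cdot;z^t,\Theta)$, with $t\in I$ and $\|\Theta\|\le\theta/100$. Avoiding countably many rotations, choose the test values $\mu$ to satisfy two conditions. No $Q(\mu;z^t,\cdot)$ vanishes identically, and $\prod_j(\mu-f_j)$ vanishes identically on no irreducible component of $W$ in the domain.

Choose $\Theta_2$ by (Generic) for all functions $Q(\mu;z^t,\cdot)$, and write $Q_\mu:=Q(\mu;\cdot,\Theta_2)$. Let $W'\subseteq W$ be the union, over all pieces, all $f$ and all test values, of the sets
$$\Big\{w\text{ in the piece}:\ |w|<\mathcal R_{e-1},\ \prod_j(\mu-f_j(w))=0\Big\}.$$

Each of these sets is empty or of pure dimension $e-1$. Each new set is defined from a bounded number of earlier basic sets, so its size is at most $Cc_e$. The new indices are at most $\Delta_e^C$, by Lemma B.2. The number of new objects, and the total factor by which the boxes shrink the domain, are at most $(M_e\Delta_e^q)^C$. Thus $W'$ is a guide of level $e-1$. The listed targets and the $Q_\mu$ form an admissible list at that level.

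Apply Proposition C.1 to them at time $t_0$. It gives $\rho'$, $\gamma'$ and $\mathcal N'$. Put
$$b:=\max\{\rho',\varphi\},\qquad\Gamma_t:=G^{t-t_0}\gamma'\quad(t\in I).$$
By (b), $b\approx\rho'$. Also $\Gamma_t(s)=z^{t+s}$ for $0\le s<k_{e-1}$. We define $\mathcal N'(H,r)$ by multiplying over the factors of $H_\lambda$ and maximizing over $\lambda$, and we use the same convention for $\mathcal N$ below.

**Lemma C.2.** *There are a set $\mathcal B\subset\mathbb C$ of at most $p^C$ points and a loss $S_0$ with the following properties. Call a pair $(t,\zeta)$* regular *if $t\in I$, $|\zeta|\le R_{e-1}$ and $\operatorname{dist}(t+\zeta,\mathcal B)\ge R_*^{-3}$. Let $\mathcal U$ be the union of the balls $B(\Gamma_t(\zeta),b/S_0)$ over all regular pairs.*

1. *For $t\in I\setminus\mathcal B$, we have $\|H\|_{z^t,b}\gtrsim\mathcal N'(H,b)$.*
2. *Suppose $b\ge S_0\varphi$. There is a sparse set $\mathcal E$ that contains the following numbers, for every $w\in W\cap\mathcal U$: all $|\psi_j^u(w)|$, all distances from $w$ to its feet, and all distances from $Gw$ to its feet.*

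*Proof.* For item 1, put into $\mathcal B$ the exceptional times in (c) for the factors of the $H_\lambda$ at radius $b$.

For item 2, fix $Q_\mu$. By (b) and (c), some $t\in I$ satisfies both $D_{W'}(t)\gtrsim b$ and $\|Q_\mu\|_{z^t,b}\ge\mathcal N'(Q_\mu,b)$. If $S_0$ is large, the first inequality implies $\operatorname{dist}(z^t,W')\gtrsim b$.

Suppose $Q_\mu(z)=0$. Then $z$ has a foot $w$, for the second box, at which some branch of $f$ equals $\mu$. The function $Q(\mu;z^t,\cdot)$ has no zero near $\Theta_2$, so (Tilt) gives $|w-z^t|\lesssim|z-z^t|$. Either $w\in W'$ or $|w-z^t|\ge1$. In both cases $|z-z^t|\gtrsim b$.

Lemma B.3(1, 2) now gives $|Q_\mu(z^t)|\gtrsim\mathcal N'(Q_\mu,b)$. Together with the upper bound in (c) and the choice of $\Theta_2$, this shows $\mathcal N'(Q_\mu,b)\approx\mathsf E(\mu)$, in the notation of Lemma B.5.

Apply Lemma B.7(2, 3) to $Q_\mu\circ\gamma'$, and add the resulting points, shifted by $t_0$, to $\mathcal B$. Then $|Q_\mu(\Gamma_t(\zeta))|\approx\mathsf E(\mu)$ at every regular pair. For large $S_0$, Cauchy's estimate extends this to $\mathcal U$.

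Every $w\in W\cap\mathcal U$ is one of its own feet for the second box. By Lemma B.5, all $|f_j(w)|$ lie in a sparse set. Widening its intervals by a factor $\sqrt q$ covers the Euclidean distances as well. ∎

### C.3 Following the feet

In this section and the next, assume $b\ge S_0\varphi$. Call $r$ a *gap radius* if $[r/4,4r]\cap\mathcal E=\varnothing$. For $w\in W\cap\mathcal U$, put
$$\mathsf P_w(r):=\prod_{\tilde w\text{ foot of }w}\max\{r,|w-\tilde w|\}.$$
Since $w$ is one of its own feet, for $r\le r'$ we have
$$(r/r')^{p^C}\mathsf P_w(r')\le\mathsf P_w(r)\le(r/r')\mathsf P_w(r').\tag{5}$$

Say that $w$ is *linked to $t$* if a path in $W\cap\mathcal U$ joins it to the foot $w^t$ of (3). For $r\ge\varphi$, Lemma C.2 shows that the factors in (4) and in $\mathsf P_w(r)$ are constant up to a loss along such a path. Combining this with (2), (3) and Lemma B.3(1), we get, for $w$ linked to $t$, $D(t)\le r\le3$, and every target $h$,
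$$\|h\|_{w,r}\approx\|h\|_{z^t,r},\qquad\|H\|_{w,r}\approx\mathsf P_w(r)\approx\|H\|_{z^t,r}.\tag{6}$$
The losses here depend neither on $r$ nor on the length of the path.

**Lemma C.3.**

1. *There is a loss $S_1$ with the following property. Let $r$ be a gap radius and $z(\cdot)$ a path with $B(z(\cdot),r)\subseteq\mathcal U$. Let $w(\cdot)$ be a continuous choice of feet with $|z(0)-w(0)|<r$. If $H\le\mathsf P_{w(0)}(r)/S_1$ along the path, then $|z(\cdot)-w(\cdot)|<r$ throughout.*
2. *There is a loss $S_2$ with the following property. Let $w$ be linked to $t$, let $D(t)\le r\le1$, and suppose $B(w,S_2r)\subseteq\mathcal U$. Along any path in $B(w,r)$ starting at $w$, every continuation of the foot $w$ stays in $B(w,S_2r)$.*

*Proof.* For item 1, consider the first time at which $|z-w|=r$. Every foot $\tilde w$ has $|w-\tilde w|<r/4$ or $|w-\tilde w|>4r$. Hence $|z-\tilde w|\ge\frac34\max\{r,|w-\tilde w|\}$. This gives $H(z)\gtrsim\mathsf P_w(r)\approx\mathsf P_{w(0)}(r)$, a contradiction for large $S_1$.

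For item 2, (6) gives $H\lesssim\mathsf P_w(r)$ on $B(w,r)$. By (5), item 1 applies with a gap radius that exceeds $r$ by a sufficiently large loss. ∎

The next lemma says that a disc close to $W$ at many integers is close to $W$ everywhere.

**Lemma C.4.** *For every loss $S$ there is a loss $S'$ with the following property. Let $\gamma$ be holomorphic on $\mathbb D(L)$, where $100k\le L\le R_*$. Suppose $\gamma(s)=z^{t+s}$ and $D(t+s)\le\sigma$ for $0\le s<k$. Let $S'\sigma\le r\le1$, and suppose that on $\mathbb D(L)$*
$$B(\gamma(\zeta),r/S)\subseteq\mathcal U,\qquad\|H\|_{\gamma(\zeta),r}\le S\,\mathsf P_{w^t}(r).$$
*Then every continuation of $w^t$ along $\gamma(\mathbb D(L/4))$ stays within $r/S$ of $\gamma(\zeta)$.*

*Proof.* Choose a gap radius $r'\le r/S$ with $r'\gtrsim r$. Each $H_\lambda$ vanishes on $W$, so Schwarz's lemma gives $|H_\lambda(z^{t+s})|\lesssim(\sigma/r)\mathsf P_{w^t}(r)$. By Lemma B.7(1) and (5), on $\mathbb D(L/4)$,
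$$H(\gamma(\zeta))\lesssim\big((2L)^m\sigma/r+2^{-m}\big)\mathsf P_{w^t}(r').$$
Take first $m=p^C$ large, and then $S'$ large. Lemma C.3(1) now applies with radius $r'$. ∎

### C.4 A disc at a good time

Let $R/Z\le L\le R$ be an integer. Call an integer $\tau\in[t_0,t_*]$ *$L$-good* if $\operatorname{dist}(\tau,\mathcal B)\ge10^7L$. Put
$$J_\tau:=[\tau,\tau+k_{e-1})\cap\mathbb Z,\qquad b_1:=b/(100S_0S_2).$$

**Lemma C.5.** *There is a loss $S_3$ with the following property. Suppose $\tau$ is $L$-good and $\max_{J_\tau}D\le b/S_3$. Then there are $\hat t,\tau'\in J_\tau$ and a holomorphic $\gamma$ on $\mathbb D(1000L)$ such that:*

- *$\gamma(s)=z^{\tau'+s}$ for $0\le s<k$;*
- *$|\gamma(\zeta)-\Gamma_\tau(\zeta+\tau'-\tau)|\le b_1$;*
- *each $\gamma(\zeta)$ is at distance $\lesssim D(\hat t)$ from a point linked to $\hat t$.*

*Proof.* **Step 1: clusters.** Let $b_2$ be $b_1$ divided by a large loss, fixed in Step 2. For $\nu\in\{0,1\}$, apply Lemma C.4 to $\Gamma_{\tau+\nu}$ on $\mathbb D(4\cdot10^6L)$, with $r=b$. Its bound on $H$ follows from (c) at level $e-1$, Lemma C.2(1) and (6). If $S_3$ is large, continuations of $w^{\tau+\nu}$ stay within $b_2$ of $\Gamma_{\tau+\nu}(\zeta)$ for $|\zeta|\le10^6L$.

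For a gap radius $r$, the *$r$-cluster* of a foot consists of the feet within distance $r$ of it. Inside $\mathcal U$, no distance between feet lies in $[r/4,4r]$. Clusters there are thus equivalence classes, and continuation preserves them.

Fix a gap radius $r_0$ with $8b_2\le r_0\lesssim b_2$. Consider the points $\Gamma_{\tau+\nu}(\zeta)+\xi$ for $(\zeta,\xi)$ in
$$\Omega:=\{|\zeta|<10^6L,\ |\xi|<b_1\}.$$
Continue the $r_0$-cluster of $w^{\tau+\nu}$ over these points, first in $\zeta$ and then in $\xi$. By Lemma C.3(2), it stays within $3S_2b_1$ of $\Gamma_{\tau+\nu}(\zeta)$, and hence in $\mathcal U$.

Since $\Omega$ is simply connected, this cluster and each of its subclusters is single-valued. We identify a subcluster with its centroid $c(\zeta,\xi)$, which is holomorphic. By Cauchy's estimate,
$$|c(\zeta,0)-\Gamma_{\tau+\nu}(\zeta)|\lesssim b_2,\qquad\|\partial_\xi c\|\lesssim1\quad\text{for }|\xi|\le b_1/2.\tag{7}$$

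Let $J\subseteq J_\tau\setminus\{\tau\}$ be an interval and $r\le r_0$ a gap radius. Call $(J,r)$ *coherent* if there are $r$-subclusters $c_0$ over $\Gamma_\tau$ and $c_1$ over $\Gamma_{\tau+1}$ such that $w^t$ belongs to $c_\nu(t-\tau-\nu,0)$ for all $t\in J$ and both $\nu$. By (3), the pair $(J_\tau\setminus\{\tau\},r_0)$ is coherent.

**Step 2: a coherent pair gives a disc.** Put $\sigma=\max_JD$ and $\bar r=\max\{r,\sigma\}$. Define the displacement
$$A(\zeta,\xi):=G(c_0(\zeta,\xi))-c_1\big(\zeta,\ G(c_0(\zeta,\xi))-\Gamma_{\tau+1}(\zeta)\big).$$

We claim that $|A|\lesssim\bar r$. Take a member $w$ of $c_0(\zeta,\xi)$, and a foot $\tilde w$ of $Gw$ in $c_1$. If $\xi=0$ and both $\tau+\zeta$ and $\tau+\zeta+1$ lie in $J$, then coherence, (3) and (7) give $|Gw-\tilde w|\lesssim\bar r$. This distance always lies in $\mathcal E$, so the bound persists under continuation. By (7), passing to centroids changes it by $\lesssim\bar r$.

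Choose $\rho^*\approx\bar r$ so large that $|A|\le\rho^*/(10^6L)$, and that $c_0(s,0)$ is within $\rho^*/10$ of $z^{\tau+s}$ whenever $\tau+s\in J$. We use only $|\xi|\le2\rho^*$. By (7), all offsets occurring above are then $\lesssim b_2$, with losses independent of $b_2$. We fix $b_2$ so that these offsets are at most $b_1/10$.

Define
$$\Phi(\zeta,\xi):=G(\Gamma_\tau(\zeta)+\xi)-\Gamma_{\tau+1}(\zeta)-A(\zeta,\xi).$$
By (1), we have $|\Phi-\Pi\xi|\le\rho^*/(10^5L)$ for $|\xi|\le\rho^*$.

Take $t$ with $[t-k,t+k]\cap\mathbb Z\subseteq J$. At $s=t-k-\tau$, start from $\xi^s=c_0(s,0)-\Gamma_\tau(s)$, and iterate $\xi^{s+1}=\Phi(s,\xi^s)$. Then, while $\tau+s\le t+k$,
$$z^{\tau+s}+\xi^s=c_0(s,\xi^s).\tag{8}$$
Indeed, a centroid lies in the plane of its feet, so it has the same feet. This gives (8) at the start. If (8) holds at $s$, then the definition of $\Phi$ makes $z^{\tau+s+1}+\xi^{s+1}$ a value of $c_1(s,\cdot)$. Coherence gives $c_1(s,\cdot)=c_0(s+1,\cdot)$, so (8) holds at $s+1$.

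Lemma B.6, scaled by $\rho^*$, gives a polynomial $\xi(\cdot)$ with $\xi(s)=\xi^{t-\tau+s}$ for $0\le s<k$ and $|\xi|\le2\rho^*$ on $\mathbb D(1000L)$. Set
$$\gamma(\zeta):=c_0(\zeta+t-\tau,\xi(\zeta))-\xi(\zeta).$$
By (8), $\gamma(s)=z^{t+s}$ for $0\le s<k$.

By (7), $\gamma(\zeta)$ is at distance $\lesssim\bar r$ from every member of $c_0(\zeta+t-\tau,0)$. These members include a point linked to each time in $J$. By the bound on $A$, the point $G\gamma(\zeta)$ is likewise at distance $\lesssim\bar r$ from a point linked to $t+1$. Finally, $\gamma$ and $G\gamma$ differ from the shifted discs $\Gamma_\tau$ and $\Gamma_{\tau+1}$ by less than $b_1$, and they agree with them at the interpolation points.

**Step 3: decreasing the cluster radius.** The gap radii form at most $p^C$ intervals, and clusters do not change within one interval. We may thus assume that $r$ is at most twice the left endpoint of its interval.

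Let $S$ be a large loss, and take $S'$ from Lemma C.4. Suppose $r\ge S'\sigma$. By Step 2, (6) and Lemma B.3(1), Lemma C.4 applies to both $\gamma$ and $G\gamma$, with radius $r$.

Continuing $w^t$ along $\gamma([0,1])$ therefore ends within $2r/S$ of $w^{t+1}$. Similarly, continuing $w^{t+1}$ along $G\gamma([0,1])$ ends within $2r/S$ of $w^{t+2}$. Both paths lie over $\Omega$, where subclusters are single-valued.

For large $S$, there is a gap radius $r'\in[8r/S,r/4]$. Remove $k+2$ points from each end of $J$. The remaining interval is coherent at radius $r'$, which lies in a lower interval of gap radii than $r$.

After at most $p^C$ repetitions we reach a coherent pair with $r<S'\max_JD$. Since $k_{e-1}=Zk$, its interval still has more than $2k+1$ points. Let $\hat t$ maximize $D$ on it. Step 2 gives the required disc. ∎

### C.5 Transport past the exceptional times

We no longer assume $b\ge S_0\varphi$.

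**Lemma C.6.** *For every $L$-good $\tau$, there are $\hat t,\tau'\in J_\tau$, a radius $\rho\in[\varphi,1]$, a holomorphic $\gamma$ on $\mathbb D(100L)$, and numbers $\mathcal N(h,r)$ such that:*

1. *$\gamma(s)=z^{\tau'+s}$ for $0\le s<k$.*
2. *For $0\le j\le t_*+R-\tau'$, the map $G^j\gamma$ takes values in $B_{30+e}$. For every target $h$ and $r\in[\rho,1]$, it satisfies $\|h\|_{G^j\gamma(\zeta),r}\lesssim\mathcal N(h,r)$.*
3. *For each such $h$ and $r$, all but $p^C$ integers $t\in[\tau',t_*+R]$ satisfy $\|h\|_{z^t,r}\ge\mathcal N(h,r)$ and $D(t)\lesssim\rho$.*
4. *$\rho\lesssim D(\hat t)$ and $\mathcal N(H,\rho)\lesssim\|H\|_{z^{\hat t},\rho}$.*

*Proof.* Let $S_4\ge S_0S_3$ be a loss, fixed below. Suppose first that $D(\hat t)>b/S_4$ for some $\hat t\in J_\tau$. Take $\tau'=\tau$, $\gamma=\Gamma_\tau$, $\rho=b$ and $\mathcal N=\mathcal N'$. The claims follow from level $e-1$, Lemma C.2(1), and $D_W\le D_{W'}$.

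Otherwise $b\ge S_0\varphi$, and Lemma C.5 gives $\gamma,\hat t,\tau'$. Put $\rho=D(\hat t)$ and $\gamma_j=G^j\gamma$. By (1), $\gamma_j(\zeta)$ is within $2b_1$ of $\Gamma_{\tau+j}(\zeta+\tau'-\tau)$. This gives the claim about the range.

Call $\zeta$ *$j$-regular* if $\operatorname{dist}(\tau'+j+\zeta,\mathcal B)\ge R_*^{-3}$. For such $\zeta$, we have $B(\gamma_j(\zeta),b_1)\subseteq\mathcal U$. The excluded discs, over all $j\le R_*$, have total diameter less than $1/10$. We can therefore choose a circle $\mathcal C$ about $0$, of radius in $[200L,300L]$, that is $j$-regular for all these $j$.

Let $S$ be a large loss. Choose $r_1\approx\rho$ such that $[r_1,Sr_1]\cap\mathcal E=\varnothing$, and such that every $\gamma(\zeta)$ is within $r_1$ of a point linked to $\hat t$. Put $r_2=4R_*r_1$. The losses in the proof of the next claim do not depend on $S$, and we take $S$ larger than all of them. We then fix $S_4$ so that $10Sr_1\le b_1$.

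**Claim.** *For $\zeta\in\mathcal C$, the point $\gamma_j(\zeta)$ is within $\delta_j$ of a point linked to $\hat t$, where $\delta_0=r_1$ and $\delta_{j+1}=(1+R_*^{-2})\delta_j+r_1$.*

Note that $\delta_j\le r_2$. Assume the claim for $j$. By (6), we have $\|H\|_{\gamma_j(\zeta),r_2}\lesssim\|H\|_{z^{\hat t},r_2}$ on $\mathcal C$. The maximum principle for the functions $H_\lambda(\gamma_j(\cdot)+v)$ extends this bound inside $\mathcal C$.

Fix $\zeta\in\mathcal C$ and its linked point $w$. Move from $w$ straight to $\gamma_j(\zeta)$, and then along the image of any $j$-regular path inside $\mathcal C$. By (5), (6) and Lemma C.3(1), there is a gap radius $r_3\approx r_2$ such that
$$\text{the continuation of }w\text{ stays within }r_3\text{ of the moving point.}\tag{9}$$
In particular, it remains linked to $\hat t$.

Since $k>10|\mathcal B|$, there is an integer $0\le s\le k-2$ such that $\tau'+j+s$ and the next two integers are at distance at least $1/4$ from $\mathcal B$. Join $\zeta$ to $s$, and also to $s+1$, by paths inside $\mathcal C$ that are both $j$-regular and $(j+1)$-regular. By (9), we obtain linked points $w_s$ and $w_{s+1}$ within $r_3$ of $\gamma_j(s)$ and $\gamma_j(s+1)$.

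Since $G\gamma_j(s)=\gamma_j(s+1)$, we have $|Gw_s-w_{s+1}|\le3r_3$. By Lemma C.3(2), the point $Gw_s$ has a linked foot $\tilde w$ at distance $\lesssim r_3$. This distance is less than $Sr_1$ and lies in $\mathcal E$. It is therefore less than $r_1$.

Now move $w_s$ back to $w$ along its path, and continue $\tilde w$ as a foot of the image under $G$. The distance between them cannot cross $[r_1,Sr_1]$, so it stays below $r_1$. The path is $(j+1)$-regular, so $\tilde w$ stays in $\mathcal U$ and remains linked. At the end,
$$|\gamma_{j+1}(\zeta)-\tilde w|\le|G\gamma_j(\zeta)-Gw|+r_1\le\delta_{j+1}.$$
This proves the claim.

Since $r_2\approx\rho$, the claim, (6) and Lemma B.3(1) give $\|h\|_{\gamma_j(\zeta),r}\lesssim\|h\|_{z^{\hat t},r}$ on $\mathcal C$. The maximum principle gives the same bound inside.

If $\operatorname{dist}(\tau'+j,\mathcal B)\ge1/4$, apply (9) to a path ending at $0$. Then $z^{\tau'+j}$ is within $r_3\approx\rho$ of a linked point. Hence $D(\tau'+j)\lesssim\rho$ and $\|h\|_{z^{\tau'+j},r}\approx\|h\|_{z^{\hat t},r}$. We finish by taking $\mathcal N(h,r)$ to be $\|h\|_{z^{\hat t},r}$ divided by a large loss. ∎

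### C.6 The distance does not collapse

Since $|\mathcal B|\le p^C$, we can fix $\Lambda=p^C$ so that each quarter of $[t_0,t_*]$ contains $R$ consecutive $R$-good times. Apply Lemma C.6 with $L=R$ at a good time in the third quarter. Denote its output by $\hat t,\tau',\rho,\gamma,\mathcal N$.

The disc $G^{t_*-\tau'}\gamma$ satisfies (a), (c) and the upper bound in (b), with only $p^C$ exceptional times. It remains to prove the lower bound in (b).

Let $m(t):=\max_\lambda\|H_\lambda\|_{z^t,\varphi}$. By (2) and (3), for $t\in I$ and $r\in[\varphi,1]$,
$$\min\{1,D(t)/r\}^{p^C}\,\|H\|_{z^t,r}\ \lesssim\ m(t)\ \lesssim\ \frac{D(t)}r\,\|H\|_{z^t,r}.\tag{10}$$
In particular, Lemma C.6(4) gives $\mathcal N(H,\rho)\lesssim m(\hat t)$, and the same holds for every application of that lemma. Put
$$\bar m(t):=\max_{t\le t'\le t_*+R}m(t').$$

**Step 1: a crude bound from earlier times.** Apply (b) to about $2\Lambda$ overlapping windows that start before $t_*$. Outside a set of $10\Lambda p_e$ times, $\log D$ varies by at most $20\Lambda p_e$ on $[t_0,t_*+R]$.

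Choose an $R$-good $\tau_1$ in the first quarter such that $J_{\tau_1}$ avoids this set. Apply Lemma C.6 at $\tau_1$, and let $\mathcal N_1$ be its value of $\mathcal N(H,\cdot)$ at its own radius. By Lemma C.6(2–4) and (10), there is $P=p^Cp_e$ such that
$$e^{-P}\mathcal N_1\le\bar m(t)\lesssim\mathcal N_1\qquad(\tau_1+k_{e-1}\le t\le t_*).\tag{11}$$

Consider a sequence $u(t)=H_\lambda(z^t+v)$ with $|v|\le\varphi$. For each $t$ in the range of (11), Lemma B.7(3) gives a holomorphic $F$ on $\mathbb D(100R)$ with
$$|F|\lesssim\mathcal N_1,\qquad|u(t+j)-F(j)|\lesssim2^{-k}\mathcal N_1\quad(0\le j\le R).\tag{12}$$
Fix an integer $d=p^Cp_e$ that exceeds $P$ by a large universal power of $p$. For large $C_1$, we have $d\le p_e^2$, $k\ge100d\log R_*$ and $R\ge100d^2$.

**Step 2: two backward estimates.** All times in this step lie in the range of (11). First, for every integer $0\le g\le R/2$,
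$$\bar m(t-g)\le5\exp\big(Cd\sqrt{g/R}\big)\,\bar m(t).\tag{13}$$
To prove this, use (12) at time $t-g$, and replace $F$ by its Taylor polynomial of degree $d$. By (11), the total error is at most $\bar m(t)/10$. By Markov's inequality, the polynomial is at most $3\bar m(t)$ on the real interval corresponding to $[t,t+R/2]$. Chebyshev's bound on the growth of a polynomial outside an interval gives (13).

Second, if $t$ is $L$-good and $L\le R/10$, then
$$\bar m(t-L)\lesssim\bar m(t).\tag{14}$$
To prove this, apply Lemma C.6 at $t$. It gives a holomorphic function on $\mathbb D(100L)$, of modulus $\lesssim\bar m(t)$, that equals $u$ at $k$ consecutive times starting in $J_t$.

Compare it with the function in (12) for time $t-L$, shifted to the same origin. Their difference is $\lesssim\mathcal N_1$ on the disc and $\lesssim2^{-k}\mathcal N_1$ at the interpolation points. By Lemma B.7(1) with $d$ points, it is $\lesssim2^{-d}\mathcal N_1$ on $\mathbb D(25L)$. This is negligible by (11), and that disc covers the times $[t-L,t]$. This proves (14).

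**Step 3: improving the crude bound.** Walk backward from $t_*$ until reaching or passing $\hat t$. At an $L$-good time, step back by $L$ and use (14). At any other time, step back by $3\cdot10^7L$ and use (13). The second kind of step occurs at most $|\mathcal B|$ times. Therefore
$$\log\frac{\bar m(\hat t)}{\bar m(t_*)}\le p^C\frac RL+p^Cp_e\sqrt{\frac LR}.$$
Take $R/L$ to be a universal power of $p$ large enough that the second term is at most $p_e/p^2$. Then fix $C_1$ so large that the first term is also at most $p_e/p^2$, and that all losses used so far are at most $\exp(p_e/p^2)$.

Some sequence $u$ thus reaches $\exp(-Cp_e/p^2)\mathcal N(H,\rho)$ in $[t_*,t_*+R]$. Apply Lemma B.7(2, 3) to it, with the disc $G^{t_*-\tau'}\gamma$, and recall that $\log R_*\le p$. We obtain
$$m(t)\ge\exp(-Cp_e/p)\,\mathcal N(H,\rho)$$
for all but $Cp_e/p^2$ integers $t\in[t_*,t_*+R]$.

On the other hand, (10) and Lemma C.6(2) give $m(t)\lesssim(D(t)/\rho)\mathcal N(H,\rho)$. Hence $D(t)\ge e^{-p_e}\rho$ at these times. This completes both inductions and proves Proposition C.1. ∎

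## D Proof of the local difference estimate

Take $R=R_{q-1}$ and $p=p_{q-1}$, and assume $P\not\equiv0$. Apply Proposition C.1 at level $q-1$ and time $t$, with guide $W=\{P=0\}\cap B_{\mathcal R_{q-1}}$ and target $P$. Write $f_{\max}:=\max_{0\le s\le R}|P(z^{t+s})|$.

Choose $t'\in[t,t+R]$ with $D_W(t')\ge e^{-p}\rho$ and $\|P\|_{z^{t'},\rho}\ge\mathcal N(P,\rho)$. There are two cases.

- If $D_W(t')>\varphi_{t'}$, then $P$ has no zero in $B(z^{t'},D_W(t')/2)$.
- Otherwise, $\|P\|_{z^{t'},D_W(t')}\le f_{\max}+R_*\varphi_t$.

In both cases, Lemma B.3(1, 2) and (c) give
$$|P(G^j\gamma(\zeta))|\le e^{p^4}(f_{\max}+\varphi_t)\qquad(0\le j\le R,\ \zeta\in\mathbb D(100R)).$$

Let $Q$ be the Taylor polynomial of $P\circ\gamma$ of degree $m=p^5$. Since $k_{q-1}=p^{10}$ and $\log R_*\le p$, Lemma B.7(3) gives
$$|P(z^{t+s})-Q(s)|\le\epsilon:=R_*^{-3}(f_{\max}+\varphi_t)\qquad(0\le s\le R).$$

We have $R=m^{12}$. Markov's inequality therefore shows that the supremum of $|Q|$ on $[0,R]$ is at most twice its maximum at the integers. It then gives $|Q'|\le4m^2(f_{\max}+\epsilon)/R$ on $[0,R]$. Consequently,
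$$\sum_{s=1}^R|P(z^{t+s})-P(z^{t+s-1})|^2\le R\left(\frac{4m^2(f_{\max}+\epsilon)}R+2\epsilon\right)^2\le\frac{f_{\max}^2}{100}+\frac{\varphi_t^2}{R_*^2}.$$
This proves Theorem 5.3. ∎
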